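\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ot}{\otimes}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\Vec}{\operatorname{Vec}}

\begin{document}

\title[Nilpotency of group-theoretical categories]
{A short proof of the nilpotency criterion for group-theoretical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We observe that in a group-theoretical category $\C(G,\omega,H,\psi)$,
passing to the adjoint subcategory replaces the support by the normal
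closure of $H$ in it. This gives a direct proof of the theorem of Gelaki
and Naidu that the category is nilpotent exactly when the normal closure
of $H$ in $G$ is nilpotent, together with their bounds on the nilpotency
class. The proof needs neither the classification of simple objects nor
gradings by based rings.
\end{abstract}

\maketitle

\section{Introduction}

A group-theoretical category $\C=\C(G,\omega,H,\psi)$ consists of the
bimodules over a twisted group algebra $A=k^\psi[H]$ in the category of
$G$-graded vector spaces with associator $\omega$ \cite{O,ENO}. Examples
include the representation categories of finite groups and of their
twisted doubles. Gelaki and Nikshych \cite{GNi} extended the notion of
nilpotency from groups to fusion categories. Gelaki and Naidu
\cite[Corollary 4.3]{GNa} then showed that $\C$ is nilpotent if and only
if the normal closure of $H$ in $G$ is nilpotent, and that in this case
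\[
\cl(H)\le \cl(\C)\le \cl(H)+(\text{defect of $H$ in $G$}).
\]

Their proof, the only one we know of, starts from Ostrik's description of
the simple objects by projective representations. It introduces gradings by
based rings, builds a ring from the double cosets of $H$, computes the
upper central series of that ring, and transfers the answer back to $\C$.

We prove the full statement without these steps (see Corollary
\ref{main}). Every $A$-module is free, so the support of a tensor product
of bimodules is the product of their supports in $G$. For simple $X$ with
$g$ in its support, $X\ot_A X^*$ therefore has support $H(gHg^{-1})H$.
Thus the supports of the upper central series of $\C$ are the successive
normal closures of $H$, and the theorem can be read off. This also avoids
two steps of the original argument that do not hold as stated (see Remark
\ref{comparison}).

The plan of descending along normal closures to $\Rep(H)$, and the
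concluding use of the Fitting subgroup, are taken from \cite{GNa}. The
decomposition of a bimodule along double cosets is in \cite{O}, and fusion
rules in the untwisted case were studied in \cite{KMY}. The freeness
argument is the usual one for graded division rings. The support subgroup
of a fusion subcategory also appears in recent work of Gelaki
\cite[Theorem 6.2]{G}, where it is used to compute dimensions and to test
for tensor generators. We claim no novelty for these ingredients. Our
contribution is the shortcut obtained by applying the product formula to
individual simple objects.

Section 2 fixes notation and collects the standard facts we need. Section
3 establishes the product formula and identifies the bimodules supported
on $H$. Section 4 computes the supports of the upper central series and
deduces the criterion.

\section{Preliminaries}

\subsection{Group-theoretical categories}

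The ground field $k$ is algebraically closed of characteristic $0$. Fix a
finite group $G$, a normalized $3$-cocycle $\omega$ on $G$ with values in
$k^\times$, a subgroup $H$, and a $2$-cochain $\psi$ on $H$ with
$d\psi=\omega|_{H\times H\times H}$. Write $\Vec_G^\omega$ for the
category of finite dimensional $G$-graded vector spaces with associator
$\omega$, and $k_g$ for its simple object of degree $g$.

The twisted group algebra $A=k^\psi[H]$ is an associative unital algebra in
$\Vec_G^\omega$. All we use about it is that $A=\bigoplus_{h\in H}A_h$,
with $\dim A_h=1$ and with bijective multiplication maps
$A_h\ot A_{h'}\to A_{hh'}$. The $A$-bimodules in $\Vec_G^\omega$ form the
fusion category $\C=\C(G,\omega,H,\psi)$, whose tensor product is $\ot_A$
and whose unit object is $A$ \cite{O,ENO}.

\subsection{Nilpotent fusion categories}\label{nilp}

Fusion subcategories are understood to be full and closed under
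subobjects. For a fusion category $\D$, the \emph{adjoint subcategory}
$\D_{ad}$ is the smallest fusion subcategory containing $X\ot X^*$ for all
simple $X\in\D$. The \emph{upper central series} is given by
$\D^{(0)}=\D$ and $\D^{(n+1)}=(\D^{(n)})_{ad}$. One calls $\D$
\emph{nilpotent} if some $\D^{(n)}$ equals $\Vec$, the subcategory of
multiples of the unit object. The least such $n$ is the \emph{class}
$\cl(\D)$. Directly from the definition,
\begin{equation}\label{monotone}
\E\subseteq\D\quad\Longrightarrow\quad \E^{(n)}\subseteq\D^{(n)}.
\end{equation}

An element of $H$ acts trivially on $V\ot V^*=\operatorname{End}(V)$ for
all irreducible $V$ exactly when it is central. Hence
$\Rep(H)_{ad}=\Rep(H/Z(H))$, and $\Rep(H)^{(n)}=\Rep(H/Z_n(H))$, where
$Z_n(H)$ is the upper central series of $H$ \cite[Example 4.3]{GNi}. So
$\Rep(H)$ is nilpotent if and only if $H$ is, and then the classes agree.

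\subsection{Subnormal subgroups}

The material here is standard; see \cite[\S\S5.2, 13.1]{R}. Put
\[
H_0=G,\qquad H_{n+1}=\langle\, gHg^{-1}\mid g\in H_n\,\rangle .
\]
Then $H\subseteq H_{n+1}\unlhd H_n$, and $H_1$ is the normal closure of
$H$ in $G$. Any chain $G=K_0\unrhd K_1\unrhd\dots\unrhd K_m=H$ satisfies
$H_n\subseteq K_n$, by induction. So $H$ is subnormal in $G$ if and only
if $H_d=H$ for some $d$. The least such $d$ is the \emph{defect} of $H$.

\begin{lemma}\label{fitting}
The group $H_1$ is nilpotent if and only if $H$ is nilpotent and subnormal
in $G$.
\end{lemma}

\begin{proof}
Subgroups of a nilpotent group are nilpotent and subnormal, and
$H_1\unlhd G$. This proves necessity. Conversely, let $H=H_d$ be nilpotent.
Write $\Fit(K)$ for the largest nilpotent normal subgroup of a finite group
$K$, which exists by Fitting's theorem. Being characteristic in $H_{n+1}$,
the group $\Fit(H_{n+1})$ is normal in $H_n$, so it lies in $\Fit(H_n)$.
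Thus $H=\Fit(H_d)\subseteq\Fit(G)$, and $H_1\subseteq\Fit(G)$.
\end{proof}

\section{Supports of bimodules}

This section contains the two facts about $\C$ that the proof requires. The
\emph{support} of a graded space $X$ is the set
$\Supp(X)=\{g\in G\mid X_g\ne0\}$.

\begin{lemma}\label{support}
Let $X,Y\in\C$.
\begin{enumerate}
\item[(i)] $\Supp(X\ot_A Y)=\Supp(X)\Supp(Y)$.
\item[(ii)] If $X$ is simple and $g\in\Supp(X)$, then $\Supp(X)=HgH$ and
$\Supp(X^*)=Hg^{-1}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Acting by a nonzero element of $A_h$ and then by a nonzero element of
$A_{h^{-1}}$ multiplies each homogeneous component of a module by a nonzero
scalar. So the action maps $X_g\ot A_h\to X_{gh}$ and
$A_h\ot X_g\to X_{hg}$ are bijective. In particular, the support of any
bimodule is stable under multiplication by $H$ on both sides.

Let $U=\bigoplus_t X_t$, where $t$ runs over representatives of the cosets
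$tH$. By the above, the action map $U\ot A\to X$ is an isomorphism of right
$A$-modules. Hence $X\ot_A Y\cong U\ot Y$ as graded spaces, and
\[
\Supp(X\ot_A Y)=\Supp(U)\Supp(Y)=\Supp(U)\,H\,\Supp(Y)=\Supp(X)\Supp(Y).
\]

(ii) The nonzero subbimodule $\bigoplus_{x\in HgH}X_x$ must be all of $X$,
so $\Supp(X)=HgH$. As $X^*$ is simple, its support is also a single double
coset. It is $Hg^{-1}H$, because $X\ot_A X^*$ contains $A$, so that
$1\in HgH\Supp(X^*)$ by (i).
\end{proof}

By Lemma \ref{support}, for each subgroup $L$ with $H\subseteq L\subseteq G$,
the bimodules with support contained in $L$ form a fusion subcategory
$\C_L$. The smallest of these is well known (cf.\ \cite[Example 2.2]{O}).

\begin{lemma}\label{rep}
$\C_H$ is tensor equivalent to $\Rep(H)$.
\end{lemma}

\begin{proof}
Associativity of $A$ says that $k_h\mapsto A_h$, with the multiplication
maps as tensor structure, is a tensor equivalence from the untwisted
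category $\Vec_H$ onto the spaces in $\Vec_G^\omega$ supported in $H$. It
takes $k[H]$ to $A$. So we may assume that $G=H$ and $\omega=\psi=1$.

Send a bimodule $X$ to $X_1$, on which $H$ acts by conjugation. Since
$X\cong X_1\ot k[H]$, this functor is an equivalence. Its inverse sends $V$,
placed in degree $1$, to $V\ot k[H]$ with $h(v\ot a)h'=hv\ot hah'$. The
equivariant isomorphisms $X_1\ot Y_1\to(X\ot_A Y)_1$,
$x\ot y\mapsto x\ot y$, make it a tensor functor.
\end{proof}

\section{The nilpotency criterion}

We now follow the supports down the upper central series. For a fusion
subcategory $\D\subseteq\C$, let $\Supp(\D)$ be the union of the supports
of its objects, or equivalently of its simple objects. This set contains
$H=\Supp(A)$ and is closed under products by Lemma \ref{support}(i). It is
therefore a subgroup of the finite group $G$.

\begin{theorem}\label{series}
For every $n\ge0$ we have $\Supp(\C^{(n)})=H_n$.
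\end{theorem}

\begin{proof}
Each $g\in G$ lies in the support of the bimodule $(A\ot k_g)\ot A$, which
settles $n=0$. Suppose that $\Supp(\C^{(n)})=H_n$. If $X\in\C^{(n)}$ is
simple and $g\in\Supp(X)$, then Lemma \ref{support} gives
\[
\Supp(X\ot_A X^*)=H\,(gHg^{-1})\,H .
\]
The elements $g$ that occur here are exactly those of $H_n$. So all these
supports lie in $H_{n+1}$, whence $\C^{(n+1)}\subseteq\C_{H_{n+1}}$. On the
other hand, the subgroup $\Supp(\C^{(n+1)})$ contains $gHg^{-1}$ for every
$g\in H_n$, so it contains $H_{n+1}$.
\end{proof}

\begin{corollary}[Gelaki--Naidu]\label{main}
The category $\C=\C(G,\omega,H,\psi)$ is nilpotent if and only if the
normal closure of $H$ in $G$ is nilpotent. In that case, with $d$ the
defect of $H$ in $G$,
\[
\max\{\cl(H),\,d\}\le\cl(\C)\le\cl(H)+d .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{fitting}, the condition on the normal closure means that $H$
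is nilpotent and subnormal. By Lemma \ref{rep} and Subsection \ref{nilp},
$(\C_H)^{(n)}=\Vec$ if and only if $H$ is nilpotent of class at most $n$.

Suppose that $\C^{(m)}=\Vec$. Theorem \ref{series} gives $H_m=H$, so $H$ is
subnormal and $d\le m$. By \eqref{monotone}, $(\C_H)^{(m)}=\Vec$, so $H$ is
nilpotent and $\cl(H)\le m$.

Conversely, suppose that $H$ is subnormal of defect $d$ and nilpotent of
class $c$. Theorem \ref{series} gives $\C^{(d)}\subseteq\C_H$. By
\eqref{monotone}, $\C^{(d+c)}\subseteq(\C_H)^{(c)}=\Vec$.
\end{proof}

\begin{example}
Let $G=\langle r,s\mid r^{2^n}=s^2=(rs)^2=1\rangle$ and
$H=\langle s\rangle$, with $n\ge1$. Then $H_i=\langle r^{2^i},s\rangle$, so
$d=n$. For every admissible pair $(\omega,\psi)$, the category $\C$ is
nilpotent of class $n$ or $n+1$.
\end{example}

\begin{remark}\label{comparison}
Lemmas \ref{support} and \ref{rep} contain the decomposition of $\C$ by
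double cosets in \cite[Theorem 4.1]{GNa}, and the bound $d\le\cl(\C)$ is
implicit in that paper. Two of its intermediate statements, as they appear
in the arXiv version, need correction. Neither affects the truth of the
criterion.

(i) The product of double cosets defined there, with all structure
constants $0$ or $1$, need not be associative. In the dihedral group of
order $10$ with $|H|=2$, the nontrivial double cosets $a,b$ satisfy
$a^2=1+b$, $ab=a+b$ and $b^2=1+a$. Thus $(aa)b=1+a+b$, while
$a(ab)=1+a+2b$.

(ii) According to \cite[Proposition 3.5]{GNa}, a based ring that faithfully
grades a nilpotent fusion category is nilpotent. However, the two double
cosets of a subgroup of order $2$ in $S_3$ give a faithful grading, in the
sense used there, of the pointed category $\Vec_{S_3}$ by the based ring
with basis $1,\tau$ and $\tau^2=1+\tau$. This ring is not nilpotent. The
reason is that faithfulness constrains only products of whole components,
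whereas the adjoint subcategory depends on $X\ot X^*$ for each simple $X$.
Lemma \ref{support}(i) supplies exactly this information.
\end{remark}

\end{document}
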